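\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\let\eps=\varepsilon
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Dirichlet spaces as limits of Yamabe metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This article answers a question which underlies the work of Akutagawa, Carron and Mazzeo \cite{ACM1}, \cite{ACM2}:
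which singular spaces arise as limits of Yamabe metrics? With such limits in view, these authors extended the
Yamabe problem first to stratified spaces and then to arbitrary Dirichlet spaces satisfying a Sobolev inequality.
The second class is enormous. It contains sub-Riemannian manifolds, fractals, finite graphs and nonlocal forms.
We show that all of it is needed. Every normalized, irreducible space in this class is a limit of smooth,
non-collapsed Yamabe metrics on a single sphere.

We first fix notation. Let $M$ be a closed connected manifold of dimension $n\ge3$, and put
\[
q=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad Q_g(u)=\int_M\big(a|du|^2+\scal_g u^2\big)\,d\mu_g .
\]
The {\it Yamabe constant} of $[g]$ and the {\it Yamabe invariant} of $M$ are
\[
Y(M,[g])=\inf_{u\ne0}\frac{Q_g(u)}{\|u\|_q^2},\qquad Y(M)=\sup_{[g]}Y(M,[g]).
\]
Both are at most $Y_n:=Y(S^n)$, and the infimum is always attained, see \cite{LP}. By a {\it Yamabe metric} we mean a
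metric of unit volume for which $u=1$ is a minimizer. Its scalar curvature is the constant $Y(M,[g])$.

The max-min approach to Einstein metrics requires one to take limits of Yamabe metrics. When $Y(M)>0$, the sequences
in question are {\it non-collapsed}, in the sense that their Yamabe constants have a positive lower bound. This gives a uniform inequality
\begin{equation}\label{eq:Sob}
\|f-\bar f\|_q^2\le A\,\cE(f),
\end{equation}
where $\bar f$ is the mean of $f$ and $\cE(f)=\int|df|^2$. As in the theory of Kasue and Kumura \cite{KK}, a subsequence
then converges spectrally to a Dirichlet space $(X,\mu,\cE)$ which still satisfies \eqref{eq:Sob}. Under additional
integral curvature bounds the singularities of the limit are mild \cite{Ak}. Without such bounds one could still hope that
constant scalar curvature, minimality and the fixed topology leave some trace on $X$.

Our main result, Theorem~\ref{thm:main}, says that they leave none. {\it If $n\ge4$ and $Y(M)>0$, then a Dirichlet space is the
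spectral limit of a non-collapsed sequence of Yamabe metrics on $M$ if and only if it satisfies \eqref{eq:Sob} for some $A$.}
No locality, regularity or volume growth is assumed, and the exponent $q$ may be critical for $X$. If the topology
is allowed to vary, the same holds for $n\ge3$, and the Yamabe constants can be made almost maximal. After its form is multiplied
by a constant, every such space is a limit of conformally flat Yamabe metrics with Yamabe constants tending to $Y_n$.

There are several earlier flexibility results of this kind. Mosco \cite{Mo} showed that limits of local forms need not be local, and
Camar-Eddine and Seppecher \cite{CS} determined the closure of the diffusion forms on a three-dimensional domain.
Colin de Verdi\`ere \cite{CdV} approximated graphs by manifolds, and Hinz and Teplyaev \cite{HT} approximated general Dirichlet
forms by graphs. These results involve neither a curvature condition nor a uniform Sobolev inequality. Lee and Topping \cite{LT}
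obtained every metric conformal to the round one as a limit of distance functions of positive scalar curvature metrics on $S^n$, $n\ge4$.
In the opposite direction, Lee, Naber and Neumayer \cite{LNN} proved that limits are rectifiable Riemannian spaces when the scalar
curvature is almost nonnegative and the entropy is almost Euclidean.

The proof has two parts. The first approximates $X$ by finite spaces without losing the critical Sobolev inequality.
We attach randomly chosen point masses to $X$. This changes the limiting form by a definite amount, and the main point is
that the error can be compensated exactly by another Dirichlet form. The second part realizes a finite space by a large
number of small spheres. These are joined by so many necks that the attraction of the necks cancels almost all of the scalar
curvature. The geometry is that of the black hole lattices of Lindquist and Wheeler \cite{LW}. The analysis of the necks adapts the
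correctors of Cioranescu and Murat \cite{CM} and the homogenization of manifolds with many handles, see \cite{Kh}, \cite{AP}.
The handles are removed at the end by a simple case of the surgery constructions of Kobayashi \cite{Ko} and Ammann, Dahl and Humbert \cite{ADH}.

Spectral convergence is defined in \S2, which also contains the easy half of the theorem. The approximation by finite
spaces occupies \S3 and the construction of the metrics \S4. Some examples are collected in \S5.

\section{Spectral convergence}
\subsection{Dirichlet spaces}
We refer to \cite{FOT} and \cite{BGL} for background. In this paper a {\it Dirichlet space} $(X,\mu,\cE)$ is a standard Borel
probability space with a densely defined symmetric Dirichlet form such that $\cE(1)=0$. We write $L$ for the generator,
$P_t=e^{-tL}$, and $\cD=\cD(\cE)$ for the domain with its Hilbert norm. The bounded elements of $\cD$ form an algebra $\cD_b$.
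By the first Beurling--Deny criterion, a closed nonnegative form which vanishes on constants is a Dirichlet form as soon as $\cE(|f|)\le\cE(f)$ for all $f$.

Put $\delta f(x,z)=f(x)-f(z)$. The bounded forms
\begin{equation}\label{eq:Et}
\cE_t(f,g)=\frac1t\langle f-P_tf,g\rangle=\frac1{2t}\iint\delta f\,\delta g\;P_t(x,dz)\,d\mu(x)
\end{equation}
increase to $\cE$ as $t\searrow0$. For $\eta,\varphi\in\cD_b$ we set
\[
\Gamma_\cE(\eta;\varphi)=\cE(\varphi\eta,\eta)-\tfrac12\cE(\varphi,\eta^2)
=\lim_{t\to0}\frac1{2t}\iint\varphi(x)(\delta\eta)^2P_t(x,dz)\,d\mu(x).
\]
This is additive in $\cE$, and nonnegative when $\varphi\ge0$.

\subsection{The Sobolev inequality}
The integer $n$ is fixed throughout, and $C_n$ denotes various constants depending only on $n$. We say that $X$ satisfies $S(A)$
if \eqref{eq:Sob} holds for all $f\in\cD$. By Nash's argument, $P_t$ then has a kernel with
\begin{equation}\label{eq:heat}
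0\le p_t\le1+(C_nA/t)^{n/2},
\end{equation}
so that $\cD\to L^2$ is compact.

A Yamabe metric with scalar curvature $y>0$ satisfies
\begin{equation}\label{eq:tight}
y\|f\|_q^2\le a\,\cE(f)+y\|f\|_2^2 .
\end{equation}
The second variation at $f=1$ gives $\lambda_1\ge y/(n-1)$, and hence $S(A)$ holds with $A=(a+n-1)/y$. Conversely, on any
probability space we have $\|f\|_q^2\le\bar f^{\,2}+(q-1)\|f-\bar f\|_q^2$, see \cite[\S6.2]{BGL}. Therefore
\begin{equation}\label{eq:conv}
S(A)\ \text{and}\ 0<y\le\frac a{(q-1)A}\quad\Longrightarrow\quad\eqref{eq:tight},\ \text{with equality only for constants.}
\end{equation}

\subsection{The spectral distance}
Let $X$ and $X'$ be standard probability spaces with closed nonnegative forms. If $\pi$ is a coupling of $\mu$ and $\mu'$, then $L^2(X)$ and $L^2(X')$
are subspaces of $L^2(\pi)$. Extend the resolvents $R=(1+L)^{-1}$ and $R'=(1+L')^{-1}$ by zero on their orthogonal complements, and set
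\[
\dist(X,X')=\inf_\pi\|R-R'\|_{L^2(\pi)\to L^2(\pi)} .
\]
The triangle inequality follows by gluing couplings. {\it Spectral convergence} means convergence for this distance. It implies
convergence of the eigenvalues, and norm convergence of the heat operators. Since the comparison is made through couplings, it also
remembers the joint law of the eigenfunctions. A limit with compact resolvent is thus determined up to isomorphism, and not merely up to isospectrality.

Given couplings $\pi_j$ of $X_j$ and $X$, we write $f_j\to f$ if $\|f_j-f\|_{L^2(\pi_j)}\to0$. The following criterion is standard, cf.\ \cite{Mo}, \cite{KS}.

\begin{lem}\label{lem:crit}
Suppose that $X$ has compact resolvent and that:
\begin{enumerate}[a)]
\item for each $f\in\cD(\cE)$ there are $f_j\to f$ with $\limsup\cE_j(f_j)\le\cE(f)$;
\item if $\cE_j(f_j)+\|f_j\|_2^2$ is bounded along a subsequence, then along a further subsequence $f_j\to f\in\cD(\cE)$ and $\cE(f)\le\liminf\cE_j(f_j)$.
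\end{enumerate}
Then $X_j\to X$.
\end{lem}
\begin{proof}
Let $h_j\in L^2(\pi_j)$ be unit vectors. Along a subsequence their projections to $L^2(X)$ converge weakly to some $h$, so $Rh_j\to Rh$.
The function $R_jh_j$ minimizes $\cE_j+\|\cdot\|_2^2-2\langle h_j,\cdot\rangle$. By b) it subconverges, and by a) and b) the limit minimizes
$\cE+\|\cdot\|_2^2-2\langle h,\cdot\rangle$. The limit is therefore $Rh$. As the $h_j$ are arbitrary, $\|R_j-R\|\to0$.
\end{proof}

\subsection{Limit spaces}
The next statement is a measure-theoretic version of the precompactness theorem of \cite{KK}.

\begin{prop}\label{prop:closed}
The class of Dirichlet spaces satisfying $S(A)$ is closed and sequentially compact under spectral convergence.
\end{prop}
\begin{proof}
Suppose that $X_j\to X$, and let $f=Rh$ with $h\in L^2(X)$. Then $f_j=R_jh\to f$, and $\cE_j(f_j)=\langle h-f_j,f_j\rangle\to\cE(f)$.
Fatou's lemma gives \eqref{eq:Sob} for $f$, and such functions are dense in $\cD$.

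Now let $X_j$ be any sequence in the class, with eigenvalues $\lambda_k^j$ and orthonormal eigenfunctions $\phi_k^j$, where $\phi_0^j=1$.
By \eqref{eq:heat}, $\lambda_k^j\ge ck^{2/n}$ and $\|\phi_k^j\|_\infty\le C(1+\lambda_k^j)^{n/4}$. Pass to a subsequence such that
$\lambda_k^j\to\lambda_k\in[0,\infty]$, and discard the indices with $\lambda_k=\infty$. We may assume that the laws of $(\phi_k^j)_k$ converge weakly to a
measure $\mu$ on a compact product $X$ of intervals. The coordinates $x_k$ are orthonormal in $L^2(\mu)$. A fixed polynomial in the $\phi_k^j$
has bounded energy, so Parseval's identity for it passes to the limit. Hence the $x_k$ form a basis. Define $Lx_k=\lambda_kx_k$.
The inequality $\langle P_tf,g\rangle\ge0$ for nonnegative polynomials $f,g$ also passes to the limit, so $X$ is a Dirichlet space.
Finally, weak convergence provides couplings with $\phi_k^j\to x_k$ for each $k$, and then $\|R_j-R\|\to0$.
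\end{proof}

\section{Approximation by finite spaces}
\subsection{Approximation theorem}
\begin{thm}\label{thm:finite}
A Dirichlet space satisfying $S(A)$ is a spectral limit of finite Dirichlet spaces satisfying $S(C_nA)$.
\end{thm}

The natural approximation, used in \cite{HT}, restricts $\cE_t$ to functions which are constant on the cells of a fine partition.
The indicator of a cell $Z$ then has energy at most $\mu(Z)/t$, so the Sobolev constant is lost as the partition is refined.
We shall instead build finite spaces with good Sobolev constants whose limit is a different form $\cS$, and then correct the limit.

\subsection{Random sampling}
Let $\tau$ be small. By \eqref{eq:heat} we can choose an integer $N$, with $N^{2/n}\tau$ bounded above and below by dimensional multiples of $A$, such that $p_\tau\le N$.
Fix a symmetric version of $p_\tau$, and use it to define $p_{2\tau}$ and $P_\tau f$ pointwise. Let $\xi_1,\dots,\xi_N$ be independent points of $X$ with law $\mu$. Set
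\[
I=\Big\{i:\ \frac1N\sum_{k=1}^Np_{2\tau}(\xi_i,\xi_k)\le4\Big\},\qquad (Bf)_i=P_\tau f(\xi_i)\quad(i\in I).
\]
The Gram matrix of the functions $p_\tau(\xi_i,\cdot)$, $i\in I$, is $p_{2\tau}(\xi_i,\xi_k)$. It has norm at most $4N$ by Schur's test.
Interpolating with $|(Bf)_i|\le\|f\|_\infty$, we get
\begin{equation}\label{eq:B}
\frac1N\sum_{i\in I}|(Bf)_i|^p\le4\|f\|_p^p,\qquad 2\le p<\infty .
\end{equation}
Put $v_f=P_\tau(f^2)-(P_\tau f)^2$, and define the bounded Dirichlet forms
\[
\cT(f)=\frac1{N\tau}\sum_{i\in I}v_f(\xi_i),\qquad\widehat\cT(f)=\frac1{N\tau}\sum_{i=1}^Nv_f(\xi_i).
\]
The difference $\widehat\cT-\cT$ is also a Dirichlet form, and the expectation of $\widehat\cT$ is $2\cE_{2\tau}$.

\begin{lem}\label{lem:sample}
Fix $Z\subset X$ with $\mu(Z)>0$, and $\eta\in\cD_b$. As $\tau\to0$, statement i) holds with probability tending to $1$, and ii)--iv) hold in probability:
\begin{enumerate}[i)]
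\item $\frac13N\mu(Z)\le\#\{i\in I:\xi_i\in Z\}\le2N\mu(Z)$;
\item $N^{-1}\sum_i|P_\tau1_Z(\xi_i)-1_Z(\xi_i)|^2\to0$;
\item $\widehat\cT(\eta)\to2\cE(\eta)$;
\item $\Gamma_{\widehat\cT}(\eta;\cdot)-2\Gamma_{\cE_{2\tau}}(\eta;\cdot)\to0$ in the norm of the dual space $\cD^*$.
\end{enumerate}
\end{lem}
\begin{proof}
The proportion of indices with $\xi_i\in Z$ tends to $\mu(Z)$. Consider
\[
\frac1{N^2}\sum_{i,k}1_Z(\xi_i)\,p_{2\tau}(\xi_i,\xi_k).
\]
The diagonal terms contribute at most $\mu(Z)+o(1)$. The sum of the others has mean $\mu(Z)+o(1)$. Its variance is $O(1/N)$, because
$\int p_{2\tau}(x,\cdot)\,d\mu=1$ and $\iint p_{2\tau}^2\le N$. So at most $(\frac12\mu(Z)+o(1))N$ indices with $\xi_i\in Z$ lie outside $I$.
This proves i). The expression in ii) has expectation $\|P_\tau1_Z-1_Z\|_2^2\to0$.

For $h\in\cD$ the spectral theorem gives $\|P_\tau h-h\|_2^2=o(\tau)$. Since
$v_\eta=(P_\tau\eta^2-\eta^2)+(\eta-P_\tau\eta)(\eta+P_\tau\eta)$, we obtain
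\begin{equation}\label{eq:v}
\int v_\eta\,d\mu=2\tau\cE_{2\tau}(\eta)=O(\tau),\qquad\int v_\eta^2\,d\mu=o(\tau).
\end{equation}
The variance of $\widehat\cT(\eta)$ is thus $o(1/(N\tau))$. As $N\tau\to\infty$, this proves iii).

Finally, $\Gamma_{\widehat\cT}(\eta;\varphi)=N^{-1}\sum_i\int\varphi\,k_{\xi_i}\,d\mu$, where
\[
k_\xi(x)=\frac1{2\tau}\,p_\tau(\xi,x)\int p_\tau(\xi,z)\big(\eta(x)-\eta(z)\big)^2d\mu(z).
\]
We have $\|k_\xi\|_1=v_\eta(\xi)/\tau$ and $\|k_\xi\|_\infty\le CN/\tau$. By the Sobolev and H\"older inequalities,
\[
\frac1N\|k_\xi\|_{\cD^*}^2\le\frac CN\|k_\xi\|_1^{1+2/n}\|k_\xi\|_\infty^{1-2/n}
\le\frac{C\,v_\eta(\xi)^{1+2/n}}{N^{2/n}\tau^2}\le\frac C\tau\,v_\eta(\xi)^{1+2/n}.
\]
The variance of $\Gamma_{\widehat\cT}(\eta;\cdot)$ in the Hilbert space $\cD^*$ is therefore at most
$C\tau^{-1}(\int v_\eta)^{1-2/n}(\int v_\eta^2)^{2/n}$. This tends to $0$ by \eqref{eq:v}, which proves iv).
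\end{proof}

Choose a refining sequence $\cP_j$ of finite partitions into sets of positive measure, generating the $\sigma$-algebra up to null sets.
Choose also a countable vector lattice $\cA\subset\cD_b$ over $\mathbb Q$ which contains $1$ and is dense in $\cD$.
By a diagonal argument we can fix $\tau_j\to0$, and one sample for each $j$, with the following properties. Statement i) holds at stage $j$ for all $Z\in\cP_j$.
Statements ii)--iv) hold as $j\to\infty$ for all $Z\in\bigcup_k\cP_k$ and $\eta\in\cA$. Nothing is random from now on.

If $i\in I_j$ and $\xi_i\in Z\in\cP_j$, give $i$ the mass
\[
m_j(i)=\frac{\mu(Z)}{\#\{k\in I_j:\xi_k\in Z\}}\le\frac3{N_j},
\]
and couple it to the normalized restriction of $\mu$ to $Z$. This defines a coupling $\pi_j$ of $(I_j,m_j)$ with $(X,\mu)$.
By ii), \eqref{eq:B} and density,
\begin{equation}\label{eq:Bconv}
B_jf_j\to f\quad\text{whenever } f_j\to f\text{ in }L^2(X).
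\end{equation}

\subsection{The limiting form}
By the compactness theorem for $\Gamma$-convergence \cite[Chapters 8 and 11]{DM}, we may assume that the Dirichlet forms
$\cS_j=\cE+\cT_j$ $\Gamma$-converge in $L^2(X)$ to a closed quadratic form $\cS$. This means that $\cS(f)\le\liminf\cS_j(f_j)$ whenever $f_j\to f$,
and that $\cS_j(f_j)\to\cS(f)$ for some such sequence, called a recovery sequence. By lower semicontinuity and iii),
\[
\cE\le\cS\le3\cE .
\]
A nonnegative difference of Dirichlet forms need not be a Dirichlet form. The content of the next proposition is that $\cS$ has
acquired no jumps beyond those of $\cE$.

\begin{prop}\label{prop:F}
The form $\cF=\cE-\frac14\cS$ is a Dirichlet form.
\end{prop}
\begin{proof}
Since $\frac14\cE\le\cF\le\cE$, the form $\cF$ is closed and vanishes on constants. Let $u\in\cA$, let $\eps>0$ be rational, and put
\[
f=(u-\eps)_+,\qquad g=u_-,\qquad\chi=\min\{u_+/\eps,1\},\qquad\eta=1-\chi .
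\]
These functions belong to $\cA$, and $\eta f=\chi g=0$. Let $f_j$ be a recovery sequence for $f$. After truncation, $0\le f_j\le\|f\|_\infty$.
Applying the lower bound in the definition of $\cS$ to $f_j+th_j$, with $t$ small and of either sign, we see that
\begin{equation}\label{eq:rec}
\cS_j(f_j,h_j)\to\cS(f,h)\quad\text{if } h_j\to h\text{ and }\cS_j(h_j)\text{ is bounded.}
\end{equation}

Put $e_j=|f_j-f|$. We claim that
\begin{equation}\label{eq:equi}
\Gamma_{\cS_j}(\zeta;e_j)\to0\quad\text{for every }\zeta\in\cA .
\end{equation}
By iv), this nonnegative quantity is at most $\Gamma_\cE(\zeta;e_j)+2\Gamma_{\cE_{2\tau_j}}(\zeta;e_j)+o(1)$. Both $e_j$ and $\zeta e_j$
tend weakly to $0$ in $\cD$. For fixed $h$, the Cauchy--Schwarz inequality for $\cE-\cE_t$ shows that $\cE_t(\cdot,h)\to\cE(\cdot,h)$ in $\cD^*$.
The claim now follows from the algebraic formula for $\Gamma$.

We use \eqref{eq:equi} twice, together with the representation \eqref{eq:Et} for $\cS_j$. First, $f(x)f(z)(\delta\eta)^2=0$, and so
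\[
\big(\delta(\eta f_j)\big)^2-\delta f_j\,\delta(\eta^2f_j)=f_j(x)f_j(z)(\delta\eta)^2\le C\big(e_j(x)+e_j(z)\big)(\delta\eta)^2 .
\]
Since $\eta^2f_j\to0$, it follows from \eqref{eq:rec} that
\[
\cS_j(\eta f_j)\le\cS_j(f_j,\eta^2f_j)+C\,\Gamma_{\cS_j}(\eta;e_j)\to0 .
\]
Second, $\chi g=0$ implies that $\chi(x)g(z)\le|\delta\chi|\,|\delta g|$. Hence
\[
\big|\cS_j\big(\chi(f_j-f),g\big)\big|\le\Gamma_{\cS_j}(\chi;e_j)+\Gamma_{\cS_j}(g;e_j)\to0 .
\]

Now $f_j=f+\chi(f_j-f)+\eta f_j$, and every Dirichlet form is nonpositive on the pair $(f,g)$. Using \eqref{eq:rec} and the polarization of iii), we find
\[
\cS(f,g)=\lim\cS_j(f_j,g)=\lim\cS_j(f,g)\ge\cE(f,g)+\lim\widehat\cT_j(f,g)=3\cE(f,g).
\]
Thus $\cF(f,g)\le\frac14\cE(f,g)\le0$. Letting $\eps\to0$ gives $\cF(u_+,u_-)\le0$, that is, $\cF(|u|)\le\cF(u)$.
This extends from $\cA$ to $\cD$ by lower semicontinuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
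We write $N,\tau$ for $N_j,\tau_j$. For $b\in\R^{I_j}$ define
\begin{align*}
\cG_j(b)&=\min_{f\in\cD}\Big\{\cE(f)+\frac1{N\tau}\sum_{i\in I_j}\int p_\tau(\xi_i,x)\big(b_i-f(x)\big)^2d\mu(x)\Big\}\\
&=\min_{f\in\cD}\Big\{\cS_j(f)+\frac1{N\tau}\sum_{i\in I_j}\big(b_i-(B_jf)_i\big)^2\Big\}.
\end{align*}
The first expression shows that $\cG_j$ is a Dirichlet form, since a contraction can be applied to $b$ and $f$ together.
If $f$ is the minimizer, the second expression and the bound $m_j\le3/N$ give
\begin{equation}\label{eq:spring}
\|b-B_jf\|_2^2\le3\tau\,\cG_j(b),\qquad\|b-B_jf\|_q^2\le3N^{2/n}\tau\,\cG_j(b)\le C_nA\,\cG_j(b).
\end{equation}
By \eqref{eq:B} we also have $\|B_jf-\bar f\|_q^2\le C_nA\,\cE(f)$. Since $\|b-\bar b\|_q\le2\|b-\bar f\|_q$, the space $(I_j,m_j,\cG_j)$ satisfies $S(C_nA)$.

These spaces satisfy conditions a) and b) of Lemma~\ref{lem:crit}, with limit $(X,\mu,\cS)$. For a), apply $B_j$ to a recovery sequence and use \eqref{eq:Bconv}.
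For b), let $f_j$ be the minimizer for $b_j$. The functions $f_j-\bar f_j$ are bounded in $\cD$, and the constants
$\bar f_j=B_jf_j-B_j(f_j-\bar f_j)$ are bounded. So $f_j\to f$ along a subsequence. Then $b_j\to f$ by \eqref{eq:Bconv} and \eqref{eq:spring},
and $\cS(f)\le\liminf\cG_j(b_j)$.

It remains to add $\cF$. This form satisfies $S(4A)$, so it has a heat kernel $p_t^\cF$, which is nonnegative by Proposition~\ref{prop:F}. For $t>0$ put
\[
\cH_{t,j}(b)=\frac1{2t}\iint p^\cF_t(x,z)\,(b_i-b_k)^2\,d\pi_j(i,x)\,d\pi_j(k,z).
\]
The same formula defines a form of norm at most $2/t$ on $L^2(\pi_j)$, whose restriction to $L^2(X)$ is $\cF_t$.
Hence $\cH_{t,j}(b_j)\to\cF_t(f)$ whenever $b_j\to f$. The finite Dirichlet spaces $(I_j,m_j,\frac14\cG_j+\cH_{t,j})$ therefore converge to
$(X,\mu,\frac14\cS+\cF_t)$, and they satisfy $S(C_nA)$. As $t\searrow0$, the forms $\frac14\cS+\cF_t\ge\frac14\cE$ increase to $\cE$.
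One more application of Lemma~\ref{lem:crit} completes the proof. \qed

\section{Construction of Yamabe metrics}
We pass from a finite space to a Yamabe metric through several successive approximations. At each stage we must keep track of all the
minimizers, and we begin with a lemma which does this.

\subsection{Stability of minimizers}
We consider triples $(X,\mu,Q)$, where $Q$ is a quadratic form of one of three kinds. It is either $a\cE+y\|\cdot\|_2^2$ on a finite
irreducible Dirichlet space, or the form \eqref{eq:QN} below on a union of spheres, or $Q_g$ on a closed connected manifold.
Set $Y(Q)=\inf Q(u)/\|u\|_q^2$. By a minimizer we mean a nonnegative one with $\|u\|_q=1$. In each of the three cases,
a minimizer $u$ is continuous and positive, by elliptic regularity and the maximum principle. It defines a probability space with a nonnegative form,
\[
X^u=(X,u^q\mu,\cE^u),\qquad a\,\cE^u(f)=Q(uf)-Y(Q)\int f^2u^q\,d\mu .
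\]
If $Q=Q_g$, this is the Dirichlet space of the Yamabe metric $u^{4/(n-2)}g$.

We compare two triples $X_j$ and $X$ when there is a measure-preserving map $X_j\to X$, or when they share a common subset.
In the first case functions are pulled back to $X_j$. In the second they are extended by zero to $X_j\cup X$.
We say that $Q_j\to Q$ {\it below the level} $\Lambda$ if the following hold.
\begin{enumerate}[(A)]
\item For each $\varphi\in\cD(Q)$ there are $\varphi_j$ with $\|\varphi_j-\varphi\|_q\to0$ and $Q_j(\varphi_j)\to Q(\varphi)$.
\item If $\|u_j\|_q\le C$ and $Q_j(u_j)\le C$ along a subsequence, then along a further subsequence there is $u\in\cD(Q)$ such that
$u_j-u\to0$ in measure over $X$, and
\[
Q_j(u_j)\ge Q(u)+\Lambda\|u_j-u\|_q^2-o(1).
\]
\end{enumerate}
It is enough to check (A) on a dense subspace. Once $u$ has been found, the inequality in (B) follows if, for each $\varphi$ in that subspace,
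\begin{equation}\label{eq:star}
\begin{split}
Q_j(u_j,\varphi_j)&\to Q(u,\varphi),\\
Q_j(u_j-\varphi_j)&\ge\Lambda\|u_j-\varphi_j\|_q^2-C\|u-\varphi\|_2^2-o(1),
\end{split}
\end{equation}
with $C$ independent of $\varphi$. To see this, write $Q_j(u_j)=Q_j(u_j-\varphi_j)+2Q_j(u_j,\varphi_j)-Q_j(\varphi_j)$ and let $\varphi\to u$.

Given a Dirichlet space $X_*$ and $y>0$, call $Q$ {\it $\eps$-close to} $(X_*,y)$ if $|Y(Q)-y|<\eps$ and $\dist(X^u,X_*)<\eps$ for every minimizer $u$.

\begin{lem}\label{lem:stab}
Suppose that $Q_j\to Q$ below $\Lambda$, and that $0<Y(Q)<\Lambda$. If $Q$ is $\eps$-close to $(X_*,y)$, then so is $Q_j$ for large $j$.
\end{lem}
\begin{proof}
We begin as in the existence proof of \cite{ACM2}. By (A), $\limsup Y(Q_j)\le Y(Q)$. Let $u_j\ge0$ satisfy $\|u_j\|_q=1$ and
$Q_j(u_j)=Y(Q_j)+o(1)$. Take $u$ from (B), and put $\theta=\|u\|_q^q$. By the Brezis--Lieb lemma \cite{BL}, $\|u_j-u\|_q^q\to1-\theta$. Thus
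\[
Y(Q)\ge\liminf Q_j(u_j)\ge Y(Q)\,\theta^{2/q}+\Lambda(1-\theta)^{2/q}.
\]
This forces $\theta=1$. Hence $Y(Q_j)\to Y(Q)$, the function $u$ is a minimizer, and $\|u_j-u\|_q\to0$.

It remains to show that $X_j^{u_j}\to X^u$ when the $u_j$ are minimizers. The probability densities $u_j^q$ and $u^q$ are close in $L^1$,
so they have couplings $\pi_j$ whose mass off the diagonal tends to $0$. Suppose that $Q_j(w_j)$ is bounded and that $w_j-w\to0$ in measure over $X$, where $w\in\cD(Q)$.
Then $w_j/u_j-w/u\to0$ in $\pi_j$-probability. The norm of $w_j/u_j$ in $L^q(\pi_j)$ is $\|w_j\|_q$, which is bounded since $Y(Q)>0$.
As $q>2$, we get $w_j/u_j\to w/u$ in $L^2(\pi_j)$. Conditions (A) and (B) now give a) and b) of Lemma~\ref{lem:crit}.
\end{proof}

\subsection{Coupled spheres}
Let $(I,m,\cE)$ be a finite irreducible Dirichlet space with rational masses, and let $y>0$. Write
\[
Q_0(f)=a\,\cE(f)+y\|f\|_2^2=\frac12\sum_{\alpha\ne\beta}k_{\alpha\beta}\,m_\alpha m_\beta(f_\alpha-f_\beta)^2+y\sum_\alpha m_\alpha f_\alpha^2,
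\]
where $k_{\alpha\beta}=k_{\beta\alpha}\ge0$. Take $N$ large, with each $N_\alpha=Nm_\alpha$ an integer, and divide $\{1,\dots,N\}$ into clusters of sizes $N_\alpha$.
Let $\bS$ be the round $n$-sphere of volume $1/N$. Its scalar curvature is $s=Y_nN^{2/n}$. For $i\ne l$ in the clusters $\alpha$ and $\beta$, put
$\kappa_{il}=k_{\alpha\beta}/N$. The numbers $k_{\alpha\alpha}$ are determined by the condition
\[
\sum_{l\ne i}\kappa_{il}=s-y,
\]
and they are positive for large $N$. On the disjoint union of $N$ copies of $\bS$, define
\begin{equation}\label{eq:QN}
\begin{split}
Q_N(u)&=\sum_i\int_\bS\big(a|du_i|^2+su_i^2\big)-\sum_{i\ne l}\kappa_{il}\int_\bS u_iu_l\\
&=\sum_i\int_\bS\big(a|du_i|^2+yu_i^2\big)+\frac12\sum_{i\ne l}\kappa_{il}\int_\bS(u_i-u_l)^2 .
\end{split}
\end{equation}
Sending each sphere to its cluster gives a measure-preserving map onto $I$.

\begin{prop}\label{prop:spheres}
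As $N\to\infty$, $Q_N\to Q_0$ below $Y_n$.
\end{prop}
\begin{proof}
For $i$ in the cluster $\alpha$, write $u_i=f_\alpha+v_\alpha+w_i$. Here $f_\alpha$ is constant, $\int_\bS v_\alpha=0$, and the $w_i$ sum to zero
pointwise over each cluster. This decomposition is orthogonal for $Q_N$, so
\[
Q_N(u)=Q_0(f)+Q_N(v)+Q_N(w),
\]
and all three terms are nonnegative. In particular (A) holds.

In the first line of \eqref{eq:QN}, the coupling term for $w$ equals $+\sum_\alpha\sum_{i\in\alpha}N^{-1}k_{\alpha\alpha}\int w_i^2$.
The sharp Sobolev inequality on each sphere therefore gives
\[
Q_N(w)\ge Y_n\|w\|_q^2,\qquad Q_N(w)\ge s\|w\|_2^2 .
\]
Since $\lambda_1(\bS)=s/(n-1)$, we have $\|v_\alpha\|_{L^q(\bS)}^2\le C_n\int_\bS|dv_\alpha|^2$. The second line of \eqref{eq:QN} then gives
\[
\|v\|_q^2\le\sum_\alpha N_\alpha^{2/q}\|v_\alpha\|_{L^q(\bS)}^2\le CN^{-2/n}Q_N(v).
\]
So if $Q_N(u)$ is bounded, then $f$ subconverges, $v\to0$ in $L^q$, and $w\to0$ in $L^2$. This proves (B).
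\end{proof}

\subsection{Necks}
Now fix $N$. We realize the coupling terms in $Q_N$ geometrically. Around $p\in\bS$ we use stereographic coordinates in which the round metric is
$\psi^{4/(n-2)}|dx|^2$, with $\psi$ radial and $\psi(0)=1$. Let $r\to0$, and put
\[
\rho^{n-2}=\Theta r^n,\qquad\gamma=a(n-2)\vol(S^{n-1})\,\rho^{n-2}.
\]
Note that $\rho/r\to0$. Choose finite sets $P_{il}=P_{li}\subset\bS$, disjoint for different pairs, such that the balls $B_p=\{|x|<r\}$ about
all of their points are disjoint and
\begin{equation}\label{eq:points}
\gamma\sum_{p\in P_{il}}\delta_p\rightharpoonup\kappa_{il}\,d\mu_\bS .
\end{equation}
A maximal $5r$-separated set has density at least $cr^{-n}$ everywhere, so this is possible once the fixed constant $\Theta$ is large enough.

Let $\chi$ be a smooth cutoff function, equal to $1$ on $[0,\frac12]$ and to $0$ near $[1,\infty)$. Put $\chi_r=\chi(|x|/r)$ and
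\[
b=(\rho/|x|)^{n-2},\qquad W=\chi_r(1+b)+(1-\chi_r)\psi .
\]
For each $p\in P_{il}$, remove $\{|x|<\rho\}$ from the $i$-th and $l$-th spheres, and use the metric $W^{4/(n-2)}|dx|^2$ on the rest of $B_p$.
Glue the two boundary spheres by a reflection. For $|x|\le r/2$ this is the Schwarzschild metric, which is invariant under inversion in $\{|x|=\rho\}$.
The result is therefore a smooth, oriented, conformally flat manifold $(V_r,g_r)$. It is connected because $I$ is irreducible, and it is a connected sum of copies of $S^1\times S^{n-1}$.

On each sheet, the factor $W/\psi$ is bounded above and below and tends to $1$ in measure. Multiplication by it identifies $L^q(V_r)$ isometrically
with $L^q$ of the perforated round spheres. This change of gauge affects neither $Y(Q)$ nor the spaces $X^u$, and it changes the quantities $\|u_j-u\|_q$ by $o(1)$. We shall suppress it.

\begin{prop}\label{prop:necks}
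As $r\to0$, $Q_{g_r}\to Q_N$ below every $\Lambda<Y_n$.
\end{prop}
\begin{proof}
On the shell $r/2\le|x|\le r$, the derivatives of order $k\le2$ of $b$ and of $W-1$ are $O(r^{2-k})$. In $B_p$ we have
$\scal_{g_r}d\mu_{g_r}=-aW\Delta W\,dx$, which vanishes for $|x|\le r/2$. Thus $\scal_{g_r}$ is uniformly bounded, and by the divergence theorem
its integral over $B_p$ in one sheet is $s\vol(B_p)-\gamma+O(r^{n+2})$. By \eqref{eq:points}, on the $i$-th sheet
\begin{equation}\label{eq:scal}
\scal_{g_r}\rightharpoonup s-\sum_{l\ne i}\kappa_{il}=y\quad\text{weakly}^*\text{ in }L^\infty .
\end{equation}
By scaling, functions on a sheet extend across the holes, with uniform bounds for the $L^2$ norms of the function and of its gradient.
So if $\|u_r\|_q$ and $Q_{g_r}(u_r)$ are bounded above, the extensions subconverge to some $u=(u_i)$, weakly in $H^1$ and strongly in $L^2$.

\smallskip
{\it Test functions.} Let $\varphi=(\varphi_i)$ be smooth, and put $H=\chi_rb/W$. On the $i$-th sheet, in $B_p$ with $p\in P_{il}$, define
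\[
\widetilde\varphi_r=\varphi_i-\chi\Big(\frac{|x|}{2\rho}\Big)\big(\varphi_i-\varphi_i(p)\big),\qquad
\varphi_r=\widetilde\varphi_r+\big(\varphi_l(p)-\varphi_i(p)\big)H .
\]
Elsewhere let both functions equal $\varphi_i$. Since $H=\frac12$ on $\{|x|=\rho\}$, the function $\varphi_r$ is Lipschitz on $V_r$.
It tends to $\varphi$ in $L^q$. Its energy is bounded, because each copy of $H$ has energy $O(\rho^{n-2})$.

The gradient of $\widetilde\varphi_r$ is bounded, and equals $d\varphi$ outside a set of vanishing measure. Hence
\[
\int\langle du_r,d\widetilde\varphi_r\rangle\to\sum_i\int_\bS\langle du_i,d\varphi_i\rangle .
\]
For $|x|\le r/2$ we have $W^2dH=db$, so $H$ is $g_r$-harmonic there. On the shell $\Delta_{g_r}H$ is bounded, and $a\int\Delta_{g_r}H\,d\mu_{g_r}=\gamma$.
Now integrate by parts. The boundary terms from the two sides of a neck cancel, since the coefficients of $H$ are opposite. By \eqref{eq:points},
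\[
a\int\langle du_r,d(\varphi_r-\widetilde\varphi_r)\rangle\to\sum_{i\ne l}\kappa_{il}\int_\bS(\varphi_i-\varphi_l)\,u_i .
\]
Together with \eqref{eq:scal}, this shows that $Q_{g_r}(u_r,\varphi_r)\to Q_N(u,\varphi)$. Taking $u_r=\varphi_r$ proves (A).

\smallskip
{\it A uniform Sobolev inequality.} To complete the proof of \eqref{eq:star}, it suffices to show that for small $r$
\begin{equation}\label{eq:unif}
\Lambda\|v\|_q^2\le Q_{g_r}(v)+C\|v\|_2^2 .
\end{equation}
Fix $T$ large. Let $\vartheta$ equal $0$ where $|x|\le T\rho$, equal $\pi/2$ outside the sets $\{|x|\le T^2\rho\}$, and be affine in $\log|x|$ in between.
The function $v\cos\vartheta$ is supported in Schwarzschild regions, which are scalar-flat and conformal to domains in $S^n$.
The function $v\sin\vartheta$ is supported where $g_r$ is within a factor $1+O(T^{2-n})+O(r^2)$ of the round metric.
We apply the sharp Sobolev inequality to both, and use $\|v\|_q^2\le\|v\cos\vartheta\|_q^2+\|v\sin\vartheta\|_q^2$. This gives
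\[
Y_n\big(1-O(T^{2-n})-O(r^2)\big)\|v\|_q^2\le a\int\big(|dv|^2+v^2|d\vartheta|^2\big)+C\|v\|_2^2 .
\]
Let $v_p$ be the mean over $B_p$ of the extension of $v$ in one sheet. By the Hardy and Poincar\'e inequalities, and by the choice of $\rho$,
\[
\int_{B_p}\frac{(v-v_p)^2}{|x|^2}\le C_n\int_{B_p}|dv|^2,\qquad
\int_{|x|\le T^2\rho}\frac{v_p^2}{|x|^2}\le C_n\Theta T^{2n-4}\int_{B_p}v^2 .
\]
Therefore $\int v^2|d\vartheta|^2\le C_n(\log T)^{-2}\int|dv|^2+C\|v\|_2^2$. Since $\scal_{g_r}$ is bounded, \eqref{eq:unif} follows when $T$ is large enough.
\end{proof}

\subsection{Changing the topology}
The two propositions below are local versions of the surgery estimates in \cite{Ko} and \cite{ADH}. We give proofs because we need to control
the minimizers as well as the Yamabe constants.

Let $(V,g)$ be closed and connected, let $K\subset V$ be a closed submanifold of codimension at least $3$, and let $U$ be a tubular neighborhood of $K$.
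Suppose that the closed connected manifolds $(V_j,g_j)$ contain isometric copies of $V\setminus U_j$, where the tubes $U_j$ shrink to $K$.
Put $\widehat U_j=V_j\setminus(V\setminus U)$.

\begin{lem}\label{lem:local}
Suppose that there are $\Lambda,c>0$ such that
\begin{equation}\label{eq:local}
Q_{g_j}(v)\ge\Lambda\|v\|_q^2\quad\text{and}\quad Q_{g_j}(v)\ge c\int_{U\setminus U_j}|dv|^2
\end{equation}
for all $v$ compactly supported in $\widehat U_j$. Then $Q_{g_j}\to Q_g$ below every $\Lambda'<\min\{\Lambda,Y_n\}$.
\end{lem}
\begin{proof}
The space $C_c^\infty(V\setminus K)$ is dense in $H^1(V)$, which gives (A) with $\varphi_j=\varphi$. Fix smooth functions with $\alpha^2+\beta^2=1$,
where $\alpha$ is supported in $U$ and equals $1$ near $K$. They extend to $V_j$, and
\[
Q_{g_j}(v)=Q_{g_j}(\alpha v)+Q_g(\beta v)-a\int\big(|d\alpha|^2+|d\beta|^2\big)v^2 .
\]
For a sequence $u_j$ as in (B), this identity and \eqref{eq:local} bound $\int_{V\setminus U_j}|du_j|^2$. So $u_j$ subconverges, weakly in
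$H^1_{\rm loc}(V\setminus K)$, to some $u\in H^1(V\setminus K)=H^1(V)$. Aubin's almost sharp Sobolev inequality \cite{LP} states that
$\Lambda'\|w\|_q^2\le Q_g(w)+C\|w\|_2^2$ on $V$. Applying it to $w=\beta v$ gives
\[
\Lambda'\|v\|_q^2\le Q_{g_j}(v)+C\int_{\operatorname{supp}\beta}v^2 .
\]
Both parts of \eqref{eq:star} follow.
\end{proof}

\begin{prop}\label{prop:sum}
Let $g$ be flat near a point of $V$, and let $0<\Lambda<Y(M)$. Then there are metrics $g_j$ on $V\#M$ with $Q_{g_j}\to Q_g$ below $\Lambda$.
\end{prop}
\begin{proof}
Choose a metric $h$ on $M$ with $Y(M,[h])>\Lambda$ which is flat near a point. This is possible because flattening in a small normal coordinate ball
changes the metric little in $C^0$ and the scalar curvature little in $L^{n/2}$. Let $x$ and $x'$ be flat coordinates on $U\subset V$ and on $M$.
Form the conformal connected sum by the inversion $x'=j^{-2}x/|x|^2$, and choose a metric $g_j$ in the resulting class which equals $g$ for $|x|\ge1/j$.

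The set $\widehat U_j$ is conformal to a domain in $(M,h)$. If $v'$ corresponds to $v$, then $Q_{g_j}(v)=Q_h(v')$ dominates both
$Y(M,[h])\|v\|_q^2$ and $c\|v'\|_{H^1}^2$. By Hardy's inequality it also controls $\int(|dv'|^2+v'^2/|x'|^2)\,dx'$. Up to a constant factor,
this integral is invariant under the Kelvin transform. Hence \eqref{eq:local} holds.
\end{proof}

\begin{prop}\label{prop:surgery}
For $n\ge4$ there is $\Lambda_n>0$ with the following property. If $g$ is any metric on $V=M\#k(S^1\times S^{n-1})$, then there are metrics
$g_j$ on $M$ with $Q_{g_j}\to Q_g$ below $\Lambda_n$.
\end{prop}
\begin{proof}
Let $K$ consist of one circle $S^1\times\{\text{pt}\}$ from each summand. Surgery along $K$ yields $M$ for any choice of framings,
since a change of framing extends over the complementary $S^1\times D^{n-1}$. It suffices to consider one circle, of length $\ell$.
In Fermi coordinates on $U=(\R/\ell\mathbb Z)\times\{|x|<r_0\}$, where $r_0\le\ell$, we have $g=g_0+O(|x|)$ with $g_0=dz^2+|dx|^2$.

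We first treat the flat metric. For $\eps$ small put $t=\log(\eps/|x|)$. Then
\[
|x|^{-2}g_0=dt^2+\eps^{-2}e^{2t}dz^2+g_{S^{n-2}},\qquad t>t_0=\log(\eps/r_0).
\]
Replace $e^{2t}$ by $e^{2\sigma(t)}$, where $\sigma$ is a fixed smooth concave function which equals $t$ for $t\le0$ and is constant for $t\ge1$.
At $t=2$, close the resulting cylinder with a dilate of a fixed nonnegatively curved cap having a product collar. This performs the surgery,
and gives a product $\Sigma\times S^{n-2}$. The Gauss curvature of $\Sigma$ is bounded and is at least $-1$, and the circles $\{t=\text{const}\}$ have length at least $1$.
So the product has uniformly bounded local geometry, and $\|v\|_q\le C_n\|v\|_{H^1}$ for compactly supported $v$.

The scalar curvature of the product is at least $(n-2)(n-3)-2$, which is nonnegative because $n\ge4$. It is at least $2$ where $t\ge1$, including the cap.
For $1\le T\le2$, integration by parts gives
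\[
\int_{t_0}^Tv^2e^t\,dt\le2e^Tv(T)^2+4\int_{t_0}^T(\partial_tv)^2e^t\,dt .
\]
Averaging over $T$ shows that the Yamabe form of the product satisfies $\|v\|_{H^1}^2\le C_nQ(v)$. Now extend the conformal factor $|x|^2$ smoothly from $\{t\le0\}$,
to get a metric $\hat g_\eps$ which equals $g_0$ for $|x|\ge\eps$. By conformal invariance, compactly supported functions satisfy
\begin{equation}\label{eq:model}
\|v\|_q^2+\int_{|x|\ge\eps}|dv|^2\le C_n\,Q_{\hat g_\eps}(v).
\end{equation}

Define $g_\eps$ to be $\hat g_\eps$ on the new part, and $\chi_{2\eps}g_0+(1-\chi_{2\eps})g$ for $|x|\ge\eps$. On $\{\eps\le|x|<r_0\}$ it differs from $g_0$ by $O(r_0)$.
Its scalar curvature is $O(1/\eps)$ for $\eps\le|x|\le2\eps$, and is $O(1)$ further out. The $L^{n/2}$ norm of the scalar curvature on $\{\eps\le|x|<r_0\}$ is therefore
$O(\eps^{1-2/n}+r_0^{2-2/n})$. If $r_0$ is small enough, these errors are absorbed by \eqref{eq:model}, which then holds for $g_\eps$ with another
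dimensional constant. Let $\eps\to0$ and apply Lemma~\ref{lem:local}.
\end{proof}

\subsection{Conclusion}
\begin{thm}\label{thm:main}
There are constants $c_n,\Lambda_n>0$ for which the following holds. Let $M$ be a closed connected $n$-manifold with $Y(M)>0$, and let $(X,\mu,\cE)$ be a Dirichlet space.
\begin{enumerate}[$i)$]
\item Let $n\ge4$. Then $X$ is the spectral limit of a non-collapsed sequence of Yamabe metrics on $M$ if and only if it satisfies $S(A)$ for some $A$.
Every non-collapsed sequence subconverges to such a space.
\item Let $n\ge4$. If $X$ satisfies $S(A)$ and $0<y\le\min\{Y(M),\Lambda_n,c_n/A\}$, then there are Yamabe metrics $g_j$ on $M$ with
\[
(M,g_j)\to X\quad\text{and}\quad Y(M,[g_j])\to y .
\]
\item Let $n\ge3$. If $X$ satisfies $S(A)$ and $0<y\le\min\{Y(M),c_n/A\}$, then the same holds with Yamabe metrics on $M\#k_j(S^1\times S^{n-1})$, for suitable $k_j$.
If $M=S^n$, these can be chosen conformally flat.
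\end{enumerate}
\end{thm}
\begin{proof}
For ii) and iii), a diagonal argument allows us to assume that the upper bound on $y$ is strict. Let $\eps>0$ be so small that
$y-\eps>0$ and $y+\eps$ is still below this bound. By Theorem~\ref{thm:finite}, there is a finite space satisfying $S(C_nA)$ at distance less than $\eps$ from $X$.
After a small perturbation its masses are rational. If $c_n$ is small enough, \eqref{eq:conv} shows that $Y(Q_0)=y$ and that $1$ is the only minimizer of $Q_0$.
So $Q_0$ is $\eps$-close to $(X,y)$.

We now apply Lemma~\ref{lem:stab} repeatedly. By Proposition~\ref{prop:spheres}, some $Q_N$ is $\eps$-close to $(X,y)$. By Proposition~\ref{prop:necks},
so is the form of a conformally flat metric on some $k(S^1\times S^{n-1})$. Closeness depends only on the conformal class, so we may take this metric to be flat near a point.
Proposition~\ref{prop:sum} then gives an $\eps$-close class on $M\#k(S^1\times S^{n-1})$. If $n\ge4$ and $y+\eps<\Lambda_n$, Proposition~\ref{prop:surgery} gives one on $M$.
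Any Yamabe metric in such a class is within $\eps$ of $X$, and has scalar curvature within $\eps$ of $y$. This proves ii) and iii).

Part i) follows from ii), \S2.2 and Proposition~\ref{prop:closed}.
\end{proof}

The constants $c_n$ and $\Lambda_n$ are not sharp. In particular, ii) produces maximizing sequences for $Y(M)$ only if $Y(M)\le\Lambda_n$.
The theorem concerns the measure and the energy, which are the data of the Yamabe problem. It makes no assertion about the Riemannian distances,
nor about a fixed three-manifold.

\section{Examples}
Suppose that $X$ satisfies the Sobolev inequality assumed in \cite{ACM2},
\[
\|f\|_{2\nu/(\nu-2)}^2\le C\big(\cE(f)+\|f\|_2^2\big),\qquad\nu>2,
\]
and that only the constants have zero energy. The spectrum is then discrete and $\lambda_1>0$, so for every $n\ge\nu$ the space satisfies $S(A)$ for some $A$.
Thus $X$ is a limit of non-collapsed Yamabe metrics on $S^n$ for each $n\ge\max\{\nu,4\}$.

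\subsection{Riemannian and stratified spaces}
Every closed connected Riemannian manifold of dimension at most $n$, with its normalized measure, is such a limit when $n\ge4$. So is every compact connected
iterated edge space of dimension at most $n$, by the Sobolev inequality of \cite{ACM1}. In particular, flat tori and closed hyperbolic $n$-manifolds are limits of metrics on $S^n$
with constant scalar curvature bounded below by a positive number, unit volume and a uniform Sobolev constant. Neither the topology nor the sign of the scalar curvature survives.

\subsection{Contact Riemannian manifolds}
On a closed connected contact Riemannian manifold of dimension $2m+1$, the horizontal energy $\int|d_Hf|^2\,\theta\wedge(d\theta)^m$ satisfies the Sobolev inequality
with $\nu=2m+2$, see \cite{ACM2}. It is therefore a limit of non-collapsed Yamabe metrics on $S^{2m+2}$. For instance, the standard CR sphere $S^3$ is a limit of
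Yamabe metrics on $S^4$. The exponent is critical here, and the contact Yamabe problem has the same exponent as the Riemannian problems which approximate it.

\subsection{Fractal and nonlocal spaces}
The theorem applies for all $n\ge4$ to the Sierpi\'nski gasket, on which the energy controls the oscillation. It applies to the form of $(-\Delta)^\sigma$,
$0<\sigma<1$, on a closed connected manifold of dimension at most $\sigma n$, and to every finite connected weighted graph. When $X$ is a point,
we obtain non-collapsed Yamabe metrics on $M$ with $\lambda_1\to\infty$.

The finer regularity results of \cite{ACM2} assume strong locality and Ahlfors regularity. These examples show that limits of smooth Yamabe metrics need have neither property.

\subsection{Almost maximal Yamabe constants}
Multiplying $\cE$ by a large constant arranges that $A\le c_n/Y_n$. Part iii) of the theorem then applies with $M=S^n$ and $y=Y_n$.
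So, up to this normalization, each of the spaces above is a limit of conformally flat Yamabe metrics whose Yamabe constants tend to that of the round sphere.
When the topology is unrestricted, near equality in Aubin's inequality does not even force the limit to be a local Dirichlet space.

\end{document}
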